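# The exact convergence radius of Byzantine-resilient distributed gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwaranancharoen and Sundaram proved that filtered distributed gradient descent converges geometrically to a ball around the optimum. We prove the optimal form of their theorem, with the exact radius, rate and stability region for every step size. For nonexpansive filters and step sizes up to $1/L$, the dependence of the radius on the condition number drops from at least $\kappa$ to $\sqrt\kappa$. We then solve their open problem on lower bounds: on every graph, we determine up to absolute constants the best radius achievable by any algorithm. On $(2F+1)$-robust graphs we attain this radius with exact consensus and no dependence on the dimension.

## 1. Setting and previous results

There are $N$ agents communicating in synchronous rounds on a directed graph $G=(V,E)$. The Byzantine agents form an unknown **$F$-local** set $B$, with $F\ge1$: each regular agent $i\in\mathcal R=V\setminus B$ has at most $F$ in-neighbours in $B$. A graph is **$\ell$-robust** if, of any two disjoint nonempty vertex sets, one contains a vertex with at least $\ell$ in-neighbours outside that set.

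Let $\mathcal F$ be the class of $\mu$-strongly convex functions on $\mathbb R^d$ with $L$-Lipschitz gradient, where $0<\mu<L$. Each regular agent holds $f_i\in\mathcal F$, with minimizer $p_i$. Let $x^*$ minimize $\sum_{i\in\mathcal R}f_i$. Let $c^*$ and $r^*$ be the centre and radius of the smallest ball containing the $p_i$. Put
$$\kappa=\frac L\mu,\qquad m=\frac{L+\mu}2,\qquad \delta=\frac{\kappa-1}{\kappa+1},\qquad \sigma=\frac1{\sqrt{1-\delta^2}}=\frac{\kappa+1}{2\sqrt\kappa}\le\sqrt\kappa .$$

The source paper [KS] studies the iteration
$$x_i[k+1]=\tilde x_i[k]-\alpha\nabla f_i(\tilde x_i[k]),\tag{1}$$
where the filtered states satisfy
$$\|\tilde x_i[k]-x_c\|\le\sqrt\gamma\,M_k+c_k,\qquad M_k=\max_{j\in\mathcal R}\|x_j[k]-x_c\|,\qquad c_k\to0.\tag{2}$$
We may assume $c_k\ge0$. Write $r=\max_{i\in\mathcal R}\|p_i-x_c\|$.

**The main theorem of [KS].** Suppose $1\le\gamma<\kappa/(\kappa-1)$ and $(1-1/\gamma)/\mu<\alpha\le1/L$. Set
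$$\rho_0=\sqrt{\gamma(1-\alpha\mu)},\qquad R_0=\frac{r\sqrt{\alpha L}}{1-\rho_0}.$$
If $c_k=O(\xi^k)$ with $\xi\in(0,1)\setminus\{\rho_0\}$, then
$$\|x_i[k]-x^*\|\le2R_0+O(\max\{\rho_0,\xi\}^k).\tag{3}$$

That paper also shows $\limsup M_k\le R_0$ and $R_0\ge\kappa r$. It verifies (2) for four algorithms. The table assumes exact local minimizers at initialization.

| Algorithm | $\gamma$ | Bound on $r$ |
|---|---|---|
| RVO | $1$ | $r^*$ |
| SDFD, SDMMFD | $1$ | $(1+\sqrt d)r^*$ |
| CWTM | $d$ | $r^*$ |

It leaves open the tight lower bound on the radius as a function of $r^*,\mu,L$.

**Other results.**

- The textbook contraction estimate for a gradient step already gives the rate $\rho$ defined below, with radius $\alpha Lr/(1-\rho)$ around $x_c$. For $\gamma\ge1$ this radius is still at least $\kappa r$.
- Zamani, Glineur and Hendrickx [ZGH], sharpening Hendrickx and Rabbat (2020), proved the tight bound $\|x^*-c^*\|\le\sigma r^*$. This locates the optimum but does not control iterates.
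- He–Karimireddy–Jaggi (2022), Wu–Chen–Ling (2023) and Gaucher–Dieuleveut–Hendrikx (2025) analyse decentralized methods under gradient-heterogeneity and mixing or spectral hypotheses.
- Liu–Gupta–Vaidya (2021) and Allouah et al. (2023) give upper and lower bounds with a trusted server, in terms of redundancy or gradient dissimilarity.

This account is from memory. I know of no earlier determination of the optimal radius under (2), or of the optimal radius in terms of $r^*,\mu,L$ on a general graph.

## 2. New results

Define
$$t=\alpha m,\quad a=1-t,\quad b=a+t\delta^2,\quad q=|a|+t\delta,\quad \rho=\sqrt\gamma\,q.$$
Since $1-\alpha\mu=a+t\delta$ and $1-\alpha L=a-t\delta$, we have $q=\max\{|1-\alpha\mu|,|1-\alpha L|\}$. For $\rho<1$, let
$$K=\begin{cases}
\dfrac{\alpha L}{1-\sqrt\gamma\,|1-\alpha L|}&\text{if }a\le0\text{ or }\sqrt\gamma\,b\le|1-\alpha L|,\\[3mm]
\sqrt{\dfrac{bt}{a(1-\gamma b)}}&\text{if }a>0\text{ and }|1-\alpha L|<\sqrt\gamma\,b<1-\alpha\mu,\\[3mm]
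\dfrac{\alpha\mu}{1-\sqrt\gamma\,(1-\alpha\mu)}&\text{if }a>0\text{ and }\sqrt\gamma\,b\ge1-\alpha\mu .
\end{cases}\tag{4}$$

**Theorem 1 (optimal form of the main theorem).** Assume (1) and (2), with any $\alpha>0$ and $\gamma\ge0$.

**(a)** If $\rho<1$, then for all $k$ and all $i\in\mathcal R$,
$$\|x_i[k]-x_c\|\le Kr+E_k,\qquad \|x_i[k]-x^*\|\le(K+\sigma)r+E_k,$$
where
$$E_k=\rho^k(M_0-Kr)_++q\sum_{j<k}\rho^{k-1-j}c_j\longrightarrow0.$$
If $c_k=O(\xi^k)$ with $\xi\in(0,1)\setminus\{\rho\}$, then $E_k=O(\max\{\rho,\xi\}^k)$.

**(b)** Let $d\ge2$ and $\rho<1$. Over all systems satisfying (1) and (2) with given $\mu,L,\alpha,\gamma,r$,
$$\sup\limsup_k\|x_i[k]-x_c\|=Kr,\qquad \sup\limsup_k\|x_i[k]-x^*\|=(K+\sigma)r .$$
For $r=0$ the error can equal $\rho^kM_0$, so $\rho$ cannot be lowered in (a).

**(c)** If $\rho\ge1$, there are systems with unbounded trajectories.

**Comparison with (3).** Wherever (3) applies and $r>0$, both the rate and the radius improve strictly. Indeed, $\rho=\sqrt\gamma(1-\alpha\mu)<\rho_0$, part (b) forces $Kr\le R_0$, and $\sigma r<\kappa r\le R_0$. Since $\min_\alpha q=\delta$, the admissible range of $\gamma$ grows to exactly $\gamma<\big(\frac{\kappa+1}{\kappa-1}\big)^2$.

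For $\gamma=1$ and $\alpha\le1/L$, the middle case of (4) gives $K^2=\sigma^2(1+t\delta^2/a)$. This increases with $\alpha$, and evaluating at $\alpha=1/L$ gives
$$\sigma\le K\le\sqrt{(\kappa+1)/2}.\tag{5}$$
So RVO, SDFD and SDMMFD have radius at most $2\sqrt\kappa\,r$. The radius in (3) is at least $2\kappa r$ and diverges as $\alpha\to0$. For $\kappa=100$ and $\gamma=1$:

| Step size | Radius in (3) | Theorem 1 |
|---|---|---|
| $1/L$ | $\approx399\,r$ | $\approx12.2\,r$ |
| $0.01/L$ | $\approx4000\,r$ | $\approx10.1\,r$ |

### The best radius for any algorithm

Now allow arbitrary algorithms. Each agent knows $G,F,\mu,L$ and its own function, and messages and local computation are unrestricted. Let $\mathcal E(G,F)$ be the infimum of the constants $\lambda$ for which some algorithm guarantees
$$\limsup_k\|x_i[k]-x^*\|\le\lambda r^*\qquad(i\in\mathcal R)$$
for all functions in $\mathcal F$, all $F$-local sets and all Byzantine behaviour.

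For $F$-local sets $B,B'$ and $i\notin B\cup B'$, let $C_i(B,B')$ be the set of vertices, including $i$, that have a path to $i$ avoiding $B\cup B'$. Define
$$\phi=\phi(G,F)=\max_{B,B',i}\left(1-\frac{|C_i(B,B')|}{|V\setminus B|}\right).$$

**Theorem 2 (the open problem of [KS]).** Let $d\ge2$.

**(a)** For every directed graph,
$$\tfrac1{24}(1+\sigma)\min\{1,\kappa\phi\}\le\mathcal E(G,F)\le(1+\sigma)\min\{1,6\kappa\phi\}.$$
Thus the optimal radius is $\Theta\big(\min\{\sqrt\kappa,\ \kappa^{3/2}\phi\}\,r^*\big)$, with absolute constants.

**(b)** For all $\ell,F\ge1$, the supremum of $\mathcal E(G,F)$ over undirected $\ell$-robust graphs is exactly $1+\sigma$.

For example, a complete graph with $N>2F$ has $\phi=F/(N-F)$. A Byzantine fraction of $1/\kappa$ therefore already forces error of order $\sqrt\kappa\,r^*$.

### Exact consensus without dependence on the dimension

**Theorem 3.** Let $G$ be $(2F+1)$-robust and let $\epsilon>0$. There is a deterministic algorithm, requiring no knowledge of the global topology, with the following property. Given inputs $u_i\in\mathbb R^d$, the regular outputs $y_i[k]$ converge geometrically to a common point $y_\infty$, and
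$$\|y_\infty-z\|\le\sqrt2(1+\epsilon)\max_{i\in\mathcal R}\|u_i-z\|\qquad\text{for every }z\in\mathbb R^d.\tag{6}$$
Taking $\sqrt2(1+\epsilon)=3/2$ gives the following.

**(a)** The upper bound in Theorem 2(a), multiplied by $3/2$, is achievable with exact consensus.

**(b)** With $u_i=p_i$, we have $\|y_\infty-x^*\|\le(\sigma+\frac32)r^*$. This is within $r^*/2$ of the worst-case optimum in Theorem 2(b).

**(c)** If SDFD or SDMMFD uses the outputs in (b) as its auxiliary points, then for every $\alpha\le1/L$ its states converge geometrically to the ball of radius $5\sqrt\kappa\,r^*$ around $x^*$.

### The threshold for the coordinate-wise trimmed mean

We use the standard **trimmed averaging** rule [LZKS]. In each coordinate, an agent discards the $F$ largest received values strictly above its own and the $F$ smallest strictly below its own, or all such values if there are fewer. It averages the rest, including its own value, with weights bounded below by a positive constant. CWTM is iteration (1) with this filter.

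For CWTM, (3) requires $\kappa<d/(d-1)$ and excludes small steps. The true threshold is $\delta\sqrt d=1$, that is, $\kappa=(\sqrt d+1)/(\sqrt d-1)$.

**Theorem 4.**

**(a)** If $\delta\sqrt d<1$ and $0<\alpha\le2/(L+\mu)$, then CWTM satisfies
$$\|x_i[k]-c^*\|_\infty\le\frac{(1+\delta)r^*}{1-\delta\sqrt d}+\big(1-t(1-\delta\sqrt d)\big)^k\max_{j\in\mathcal R}\|x_j[0]-c^*\|_\infty .$$

**(b)** If $\delta\sqrt d>1$, then for every $\alpha>0$, CWTM with suitable admissible weights can diverge geometrically on a complete $(2F+1)$-robust graph, even when $r^*=0$.

## 3. Preliminaries

Let $h\in\mathcal F$ have minimizer $p$, and put $g=\nabla h(x)$. By [N, Theorem 2.1.12],
$$\|g\|^2+\mu L\|x-p\|^2\le(L+\mu)\langle g,x-p\rangle .$$
Completing the square gives
$$\|\nabla h(x)-m(x-p)\|\le m\delta\|x-p\|.\tag{7}$$

For a symmetric orthogonal matrix $S$, the quadratic
$$h_{S,p}(x)=\tfrac m2\langle x-p,(I+\delta S)(x-p)\rangle$$
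belongs to $\mathcal F$, because its Hessian has eigenvalues in $\{\mu,L\}$. Any vector can be mapped to any other of the same length by such an $S$, namely a reflection or the identity.

The next bound and its tightness are due to [ZGH]. We include a proof and an explicit extremal pair.

**Lemma 5.** If $\|p_i-c\|\le s$ for all $i\in\mathcal R$, then $\|x^*-c\|\le\sigma s$.

*Proof.* Take $c=0$. The gradients at $x^*$ sum to zero, so some $i$ has $\langle\nabla f_i(x^*),x^*\rangle\le0$. Put $D=\|x^*-p_i\|$. By (7), $\langle x^*-p_i,x^*\rangle\le\delta D\|x^*\|$. Hence
$$s^2\ge\|p_i\|^2\ge\|x^*\|^2-2\delta D\|x^*\|+D^2\ge(1-\delta^2)\|x^*\|^2.\qquad\square$$

**The extremal pair.** For $d\ge2$, let $h_\pm=h_{S_\pm,p_\pm}$, where
$$S_\pm=\begin{pmatrix}-\delta&\pm1/\sigma\\ \pm1/\sigma&\delta\end{pmatrix}\oplus I_{d-2},\qquad p_\pm=\frac{e_1}\sigma\pm\delta e_2 .$$
Since $\delta^2+\sigma^{-2}=1$, the matrices $S_\pm$ are orthogonal and $\|p_\pm\|=1$. Also
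$$\sigma e_1-p_\pm=\sigma\delta\,(\delta e_1\mp e_2/\sigma),\qquad S_\pm(\delta e_1\mp e_2/\sigma)=-e_1 .$$
It follows that $\nabla h_\pm(\sigma e_1)=\mp m\delta e_2$. Thus $(h_++h_-)/2$ has minimizer $\sigma e_1$. Its Hessian is diagonal, with first entry
$$\eta=m(1-\delta^2)=\frac{2L}{\kappa+1}\in[\mu,L].$$

## 4. Proof of Theorem 1

Translate so that $x_c=0$.

**Step 1: the worst single step.** If $h\in\mathcal F$ has minimizer $p$, then
$$x-\alpha\nabla h(x)=ax+tp-\alpha\big(\nabla h(x)-m(x-p)\big).\tag{8}$$
By (7),
$$\|x-\alpha\nabla h(x)\|\le J(x,p):=\|ax+tp\|+t\delta\|x-p\|.$$
Equality holds for $h=h_{S,p}$ when $S$ is chosen so that $-S(x-p)$ points along $ax+tp$. Define
$$\Phi(s)=\max\{J(x,p):\|x\|\le s,\ \|p\|\le r\}.$$
If $d=1$, take this maximum in the plane, which preserves the upper bound.

The function $\Phi$ is nondecreasing. It is $q$-Lipschitz, because $J$ is $q$-Lipschitz in $x$. By convexity of $J$, the maximum is attained with $\|x\|=s$ and $\|p\|=r$.

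**Step 2: computing $\Phi$.** We claim that, for $\rho<1$,
$$\Phi(\sqrt\gamma Kr)=Kr.\tag{9}$$
This is trivial for $r=0$. Otherwise scale so that $r=1$.

If $a\le0$, both terms of $J$ are maximized when $x$ and $p$ are antiparallel. Then $\Phi(s)=|1-\alpha L|s+\alpha L$, and (9) follows.

Suppose $a>0$. The distance $D=\|x-p\|$ ranges over $[|s-1|,s+1]$. Because $a+t=1$, the quantity $U=\|ax+tp\|$ satisfies
$$U^2+atD^2=as^2+t .$$
As a function of $D$, the objective $J=U+t\delta D$ has derivative $t(\delta-aD/U)$ where $U>0$. The quantity $aD-\delta U$ is increasing in $D$. So $J$ increases while $aD<\delta U$ and decreases afterwards. At the left endpoint $U=as+t$, and at the right endpoint $U=|as-t|$. There are four cases.

- If $a(s-1)\ge\delta(as+t)$, the left endpoint is optimal and $\Phi(s)=(1-\alpha\mu)s+\alpha\mu$.
- If $a(1-s)\ge\delta(as+t)$, the left endpoint is optimal and $\Phi(s)=(1-\alpha L)s+\alpha L$.
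- If $a(s+1)\le\delta|as-t|$, then necessarily $t>as$. The right endpoint is optimal and $\Phi(s)=(\alpha L-1)s+\alpha L$.
- Otherwise the optimum has $aD=\delta U$. Then $J=bU/a$ and $bU^2/a=as^2+t$.

Set
$$s_-=\frac{|a-t\delta|}{a(1+\delta)},\qquad s_+=\frac{a+t\delta}{a(1-\delta)}.$$
The cases combine into
$$\Phi(s)=\begin{cases}|1-\alpha L|s+\alpha L,&s\le s_-,\\ \sqrt{bs^2+bt/a},&s_-<s<s_+,\\ (1-\alpha\mu)s+\alpha\mu,&s\ge s_+.\end{cases}$$
The identity $(a\pm t\delta)^2+at(1\mp\delta)^2=b$ gives $\Phi(s_\pm)=b/(a(1\mp\delta))$.

Since $\rho<1$, the function $s-\sqrt\gamma\,\Phi(s)$ is strictly increasing and has a unique zero $s_0\ge0$. Evaluating it at $s_\pm$ shows that
$$s_0\le s_-\iff\sqrt\gamma\,b\le|1-\alpha L|,\qquad s_0\ge s_+\iff\sqrt\gamma\,b\ge1-\alpha\mu .$$
The number $\Phi(s_0)$ solves $X=\Phi(\sqrt\gamma X)$. Solving this equation on the branch containing $s_0$ gives (4). This proves (9).

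**Step 3: part (a).** By (2), Step 1 and (9),
$$M_{k+1}\le\Phi(\sqrt\gamma M_k+c_k)\le Kr+\rho(M_k-Kr)_++qc_k .$$
Induction gives $M_k\le Kr+E_k$. Lemma 5 gives $\|x^*\|\le\sigma r$, which yields the second bound. The decay statements for $E_k$ are the usual estimates for convolution with a geometric sequence.

**Step 4: sharpness of the radii.** Scale so that $r=1$. By Steps 1 and 2, there are a point $x$ with $\|x\|=\sqrt\gamma K$ and a quadratic $h\in\mathcal F$ with a unit-norm minimizer such that $z=x-\alpha\nabla h(x)$ has norm $K$. Rotate this configuration so that $z=-Ke_1$. Choose an orthogonal matrix $Q$ with $\sqrt\gamma Qz=x$.

Let all agents use the filter $\tilde x_i=\sqrt\gamma Qx_i$, which satisfies (2) with $c_k=0$. Give agent 1 the function $h$ and the initial state $z$. It stays at $z$ forever, so the radius $K$ is attained.

Add $j$ agents holding $h_+$ and $j$ holding $h_-$. As $j\to\infty$, we have $x^*\to\sigma e_1$, and hence $\|z-x^*\|\to K+\sigma$.

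**Step 5: the rate and part (c).** Choose $\lambda\in\{\mu,L\}$ with $|1-\alpha\lambda|=q$. Let $f_i(x)=\frac\lambda2\|x-p\|^2$ and $\tilde x_i=\operatorname{sign}(1-\alpha\lambda)\sqrt\gamma\,x_i$. Then
$$x_i[k+1]=\rho x_i[k]+\alpha\lambda p .$$
For $p=0$, the error is exactly $\rho^k\|x_i[0]\|$. For $p\ne0$, $x_i[0]=0$ and $\rho\ge1$, the trajectory is unbounded. $\square$

## 5. Proof of Theorem 2

The simulation argument and the relaying along paths are classical tools in Byzantine computing; see Dolev [D]. Su–Vaidya and Sundaram–Gharesifard used indistinguishability to rule out exact optimization.

### Indistinguishable instances

**Lemma 6.** Consider two instances with Byzantine sets $B$ and $B'$, both with $r^*\le1$. Suppose their functions agree on $C=C_i(B,B')$. If their optima are at distance $\Delta$, then $\mathcal E(G,F)\ge\Delta/2$.

*Proof.* Construct the two executions together, round by round.

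- In the first, agents of $B\setminus B'$ send what they send as regular agents in the second.
- In the second, agents of $B'\setminus B$ send what they send as regular agents in the first.
- Agents of $B\cap B'$ send the same fixed messages in both.

This is well defined, because a regular agent's message depends only on its own function and earlier rounds. Every in-neighbour of a vertex of $C$ lies in $C\cup B\cup B'$. By induction, all agents of $C$ have identical histories in the two executions. Hence the two errors of agent $i$ sum to at least $\Delta$ at every time. $\square$

Against the omniscient adversary of [KS], this also covers randomized algorithms: use the same random choices in both executions.

### Lower bound in (a)

Assume $\phi>0$, and choose $B,B',i$ attaining $\phi$. Put $C=C_i(B,B')$, $\nu=|C|$ and $n=|V\setminus B|$. Then $n-\nu=\phi n\ge1$.

To make a set of agents a **block**, split it into pairs holding $h_+$ and $h_-$. If one agent is left over, give it $\frac\eta2\|x-e_1\|^2$.

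- In instance 1, $C$ is a block. The other agents of $V\setminus B$ hold $\psi(x)=\frac L2\|x+e_1\|^2$.
- In instance 2, $C$ is the same block. The other agents of $V\setminus B'$ form a second block.

All local minimizers have norm 1, so $r^*\le1$ in both instances.

After summing each pair, all Hessians are diagonal and all minimizers lie on the first axis. Measure position on that axis from $-e_1$. Each optimum is then a weighted mean with these contributions:

| Agent | Position | Weight |
|---|---|---|
| paired | $1+\sigma$ | $\eta$ |
| left over | $2$ | $\eta$ |
| holding $\psi$ | $0$ | $L$ |

Let $u\in[2,1+\sigma]$ be the mean position over $C$, and put $\Lambda=L/\eta=(\kappa+1)/2$. The first optimum has position $(1-\theta)u$, where
$$\theta=\frac{(n-\nu)\Lambda}{\nu+(n-\nu)\Lambda}.$$
This satisfies
$$\theta\ge\frac\Lambda{\nu+\Lambda},\qquad \theta\ge\frac{\kappa\phi}{2+\kappa\phi}\ge\frac13\min\{1,\kappa\phi\}.$$
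The second block has at most one leftover agent, so the second optimum has position at least $u-(u-2)/(\nu+1)$. Therefore
$$\Delta\ge u\theta-\frac{u-2}{\nu+1}.$$

*Case 1: $\sigma\le3$.* Here $u\ge2\ge(1+\sigma)/2$. Also $u-2\le u/2$ and $\theta\ge1/(\nu+1)$. So $\Delta\ge u\theta/2$.

*Case 2: $\sigma>3$ and $\nu\ge2$.* At least two thirds of $C$ is paired, so $u\ge(1+\sigma)/2$. Since $\Lambda=\sigma\sqrt\kappa\ge\sigma^2>4$, we have $\theta\ge4/(\nu+4)\ge2/(\nu+1)$. Again $\Delta\ge u\theta/2$.

In both cases, $\Delta\ge\frac1{12}(1+\sigma)\min\{1,\kappa\phi\}$.

*Case 3: $\sigma>3$ and $\nu=1$.* Use two different instances. In the first, make all of $V\setminus B$ a block in which $i$ holds $h_+$. Since $n\ge2$, the optimum has norm at least $(2\sigma+1)/3$. In the second, give every regular agent $h_+$, so that the optimum has norm 1. Then $\Delta\ge2(\sigma-1)/3\ge(1+\sigma)/3$.

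Lemma 6 gives the lower bound in all three cases.

### Upper bound in (a)

By Lemma 5,
$$\|p_j-x^*\|\le(1+\sigma)r^*\qquad(j\in\mathcal R).\tag{10}$$
Outputting the local minimizer therefore shows $\mathcal E\le1+\sigma$. It remains to treat $6\kappa\phi<1$, in which case $\phi<1/6$.

Relay every agent's function along every simple directed path, labelling each message by its path. Replace missing or invalid messages by a fixed member of $\mathcal F$. After $N-1$ rounds, a regular agent $i$ holds a function $g_P$ for every simple path $P$ ending at $i$, including the trivial path. If $P$ starts at $j$ and avoids the true Byzantine set $B$, then $g_P=f_j$.

Agent $i$ now does the following.

1. It chooses an $F$-local set $B'\not\ni i$ such that, among paths avoiding $B'$, the function $g_P$ depends only on the starting vertex. Such a set exists, since $B$ qualifies. Let $W$ be the set of these starting vertices, with associated functions $g_j$.
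2. It removes from $W$ the $\lfloor\phi|W|\rfloor$ indices whose functions have minimizers farthest from $p_i$. Let $T$ be the remaining set.
3. It outputs the minimizer $\hat x_i$ of $\sum_{j\in T}g_j$.

Put $C=C_i(B,B')=C_i(B',B)$. Then $C\subseteq W\cap\mathcal R$, and $g_j=f_j$ on $C$. Since $W\subseteq V\setminus B'$, applying the definition of $\phi$ in both orders gives
$$|W\setminus C|\le\phi|W|,\qquad |\mathcal R\setminus C|\le\frac\phi{1-\phi}|C|\le\frac\phi{1-\phi}|W|.$$

Every minimizer indexed by $C$ is within $2r^*$ of $p_i$. So at most $\lfloor\phi|W|\rfloor$ minimizers are farther away, and step 2 removes all of them. By (10), with $H=L(1+\sigma)r^*$,
$$\|\nabla f_j(x^*)\|\le H\quad(j\in\mathcal R),\qquad \|\nabla g_j(x^*)\|\le L(3+\sigma)r^*\le2H\quad(j\in T).$$
The regular gradients sum to zero at $x^*$, so
$$\sum_{j\in T}\nabla g_j(x^*)=\sum_{j\in T\setminus C}\nabla g_j(x^*)-\sum_{j\in C\setminus T}\nabla f_j(x^*)-\sum_{j\in\mathcal R\setminus C}\nabla f_j(x^*).$$
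The right side has norm at most $\phi|W|H\big(3+\frac1{1-\phi}\big)$. Since $|T|\ge(1-\phi)|W|$, strong convexity gives
$$\|\hat x_i-x^*\|\le\frac{3+1/(1-\phi)}{1-\phi}\,\kappa\phi(1+\sigma)r^*\le6\kappa\phi(1+\sigma)r^* .$$

### Part (b)

Start with a clique on $2\ell^2$ vertices, which is $\ell$-robust. Attach two arms $A_+$ and $A_-$, each consisting of $\ell$ gate vertices and $2j$ outer vertices. Join each gate to $\ell$ clique vertices, using every clique vertex exactly once. Join each outer vertex to all gates of its own arm.

Adding a vertex with $\ell$ existing neighbours preserves $\ell$-robustness [LZKS]. Indeed, if one of the two test sets consists of just the new vertex, that vertex is a witness. Otherwise, delete it from the test sets and use robustness of the old graph. So our graph is $\ell$-robust. Each arm is 1-local by construction.

Assign functions as follows.

- The clique and the gates hold $\frac\mu2\|x\|^2$.
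- The outer vertices of $A_+$ hold $j$ copies of each of $h_\pm(x-e_1)$.
- The outer vertices of $A_-$ hold $j$ copies of each of $h_\pm(-x-e_1)$.

If $A_-$ is Byzantine, all regular minimizers lie in the unit ball around $e_1$, and $x^*\to(1+\sigma)e_1$ as $j\to\infty$. If $A_+$ is Byzantine, they lie in the unit ball around $-e_1$, and $x^*\to-(1+\sigma)e_1$. Lemma 6, applied at a clique vertex, shows that the supremum is at least $1+\sigma$. Part (a) gives the reverse inequality. $\square$

## 6. Proof of Theorem 3

We use one published result ([LZKS]; [KXS, Proposition 1]).

> On a $(2F+1)$-robust graph with an $F$-local adversary, repeated trimmed averaging makes the regular vectors converge geometrically to a common limit. Each coordinate of the limit lies between the smallest and largest regular initial values of that coordinate.

We agree on many one-dimensional projections and then reconstruct a point. Reconstruction from directional estimates is an idea from robust mean estimation (Lugosi–Mendelson, Catoni–Giulini). The constant $\sqrt2$ comes from the classical Jung–Grünbaum argument for pairwise intersecting balls.

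**Encoding.** Fix a finite set $\Theta$ of unit vectors such that the map $Av=(\langle\theta,v\rangle)_{\theta\in\Theta}$ satisfies $\|v\|\le(1+\epsilon)\|Av\|_\infty$. A sufficiently fine net of the sphere works.

Run trimmed averaging from $w_i[0]=Au_i$. By the cited result, the common limit satisfies
$$\|w_\infty-Az\|_\infty\le\max_{i\in\mathcal R}\|u_i-z\|\qquad\text{for all }z.\tag{11}$$

**Decoding.** Put $P_w(z)=(1+\epsilon)\|w-Az\|_\infty$. Then
$$\|z-z'\|\le P_w(z)+P_w(z').\tag{12}$$
Define
$$\Psi_w(y)=\max_z\big\{\|y-z\|^2-2P_w(z)^2\big\}.$$
By (12), $P_w(z)\ge\|z\|-P_w(0)$. So the expression in braces tends to $-\infty$ as $\|z\|\to\infty$, uniformly for bounded $(y,w)$. On any bounded set of pairs $(y,w)$, the maximum can therefore be restricted to one compact set. In particular, $\Psi$ is finite, and it is Lipschitz in $w$ on bounded sets.

The function $\Psi_w(y)-\|y\|^2$ is convex, being a maximum of affine functions. Thus $\Psi_w$ has a unique minimizer $Y(w)$. Agent $i$ outputs $y_i[k]=Y(w_i[k])$.

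**Accuracy.** By Danskin's formula, the subdifferential of $\Psi_w$ at $y$ is the convex hull of the vectors $2(y-z)$ over maximizers $z$. Hence $y=Y(w)$ is a convex combination $\sum_j\lambda_jz_j$ of maximizers. By (12),
$$\sum_j\lambda_j\|y-z_j\|^2=\frac12\sum_{j,l}\lambda_j\lambda_l\|z_j-z_l\|^2\le2\sum_j\lambda_jP_w(z_j)^2 .$$
Since every $z_j$ is a maximizer, this says $\Psi_w(y)\le0$. Equivalently,
$$\|Y(w)-z\|\le\sqrt2\,P_w(z)\qquad\text{for all }z.\tag{13}$$
Combining (11) and (13) proves (6) for $y_\infty=Y(w_\infty)$.

**Geometric convergence.** By (13) with $z=0$, the map $Y$ is bounded on bounded sets. Let $y=Y(w)$ and $y'=Y(w')$, with $w,w'$ in a bounded set. Strong convexity gives
$$2\|y-y'\|^2\le\Psi_w(y')-\Psi_w(y)+\Psi_{w'}(y)-\Psi_{w'}(y')=O(\|w-w'\|_\infty).$$
So geometric convergence of $w_i[k]$ implies geometric convergence of $y_i[k]$.

**Consequences.** For (a), use the outputs of the algorithm in Section 5 as inputs, and take $z=x^*$ in (6). For (b), take $z=c^*$ and apply Lemma 5.

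For (c), the distance filter in SDFD and SDMMFD ensures [KXS, Lemma 2]
$$\|\tilde x_i[k]-y_i[k]\|\le\max_{j\in\mathcal R}\|x_j[k]-y_i[k]\|.$$
This holds for any choice of $y_i[k]$: received states farther away than every regular state are Byzantine, number at most $F$, and are discarded. Thus (2) holds with
$$\gamma=1,\qquad x_c=y_\infty,\qquad c_k=2\max_{i\in\mathcal R}\|y_i[k]-y_\infty\|.$$
Moreover, $r\le r^*+\|y_\infty-c^*\|\le\frac52r^*$. Theorem 1 and (5) give radius at most $5\sqrt\kappa\,r^*$. $\square$

## 7. Proof of Theorem 4

**(a)** Translate so that $c^*=0$, and put $Z_k=\max_{i\in\mathcal R}\|x_i[k]\|_\infty$. Trimming removes every value outside the range of the regular values, so $\|\tilde x_i[k]\|_\infty\le Z_k$. Since $a\ge0$, (7) and (8) give
$$Z_{k+1}\le aZ_k+tr^*+t\delta(\sqrt d\,Z_k+r^*)=\big(1-t(1-\delta\sqrt d)\big)Z_k+t(1+\delta)r^* .$$
Iterating proves the bound.

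**(b)** Here $d\ge2$. Take a complete graph consisting of $d$ groups of $2F+1$ agents, all regular. It has at least $4F+2$ vertices, so it is $(2F+1)$-robust. Give group $l$ the function $h_{S_l,0}$, where $S_l\mathbf1=-\sqrt d\,e_l$. Start every agent at $\mathbf1$.

Suppose all filtered states equal $s\mathbf1$ with $s>0$. After the gradient step, group $l$ is at $s(a\mathbf1+t\delta\sqrt d\,e_l)$. Each coordinate now takes two values. Each value is held by more than $F$ agents, so both survive trimming at every agent.

Fix $\lambda\in(1/(\delta\sqrt d),1)$. Spread total weight $\lambda$ equally over the surviving larger values, and $1-\lambda$ equally over the smaller ones. All weights are at least $\min\{\lambda,1-\lambda\}/N$. The next filtered states all equal
$$\big(1+t(\lambda\delta\sqrt d-1)\big)s\mathbf1 .$$
The multiplier exceeds 1, so the states diverge geometrically. $\square$

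## 8. Scope

Theorem 1 is sharp over all filters satisfying (2), which is the hypothesis of the source theorem. A particular filter may do better.

The algorithms in Theorems 2 and 3 establish what accuracy is achievable, but they are not communication-efficient. The first relays entire functions along all paths, and the second uses messages of size exponential in $d$. Theorems 1 and 4 apply to existing algorithms unchanged. The equality case $\delta\sqrt d=1$ of Theorem 4 is not decided here.
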